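\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[matrix,arrow]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}

\def\Q{{\bf Q}}\def\Z{{\bf Z}}\def\F{{\bf F}}
\def\O{{\mathscr O}}\def\cM{{\mathscr M}}\def\cU{{\mathscr U}}
\def\cY{{\mathscr Y}}\def\cF{{\mathscr F}}\def\cG{{\mathscr G}}
\def\ainf{{\bf A}_{\rm inf}}\def\acris{{\bf A}_{\rm cris}}
\def\bcris{{\bf B}^+_{\rm cris}}\def\bst{{\bf B}^+_{\rm st}}
\def\Ab{\overline{\bf A}}\def\ga{{\mathfrak a}}
\def\wotimes{\,\widehat\otimes\,}
\def\sep{{\rm sep}}\def\HK{{\rm HK}}\def\dR{{\rm dR}}
\def\eet{\text{\rm\'et}}\def\proet{\text{\rm pro\'et}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Ext}{Ext}
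\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[Cohomology of affinoid curves]{Cohomology of $p$-adic affinoid curves\\ by reduction modulo $p^\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colmez, Dospinescu and Nizio{\l} described the $p$-adic \'etale cohomology of a smooth affinoid curve in terms of its principal units and its separated Hyodo--Kato cohomology. We give a short proof. The quotient by the units depends only on a semistable model modulo a small power of $p$, where the model is constant. It is then computed on the special fibre, using the Cartier operator and a logarithm whose series is finite. We also correct one clause of the original statement: the map $\dlog$ does not have closed image.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix a prime $p$ and a complete algebraically closed extension $C$ of $\Q_p$ with value group $\Q$. Write $\O_C$ for its valuation ring and $k$ for its residue field. We regard $W=W(k)$ as a subring of $\O_C$ and put $\breve C=W[\frac1p]$.

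\subsection{The comparison theorem}
Throughout, $Y$ is a smooth connected affinoid of dimension~$1$ over $C$, and $\O(Y)^{**}$ is its group of principal units, the functions $f$ with $\sup|f-1|<1$. The de Rham and Hyodo--Kato cohomologies of $Y$ are not Hausdorff; the exponent ``sep'' denotes the quotient by the closure of $0$. We reprove the main result of \cite{CDN}.

\begin{theo}[Colmez--Dospinescu--Nizio{\l}]\label{main}
The space $H^1_\HK(Y)^\sep$ has finite dimension over $\breve C$, and there is a commutative diagram of Banach spaces, functorial in $Y$,
$$\xymatrix@R=.6cm@C=.45cm{
0\ar[r]&\Q_p\wotimes\O(Y)^{**}\ar[r]\ar@{=}[d]&H^1_\proet(Y,\Q_p(1))\ar[r]\ar[d]^-{\dlog}
&(\bst\otimes_{\breve C}H^1_\HK(Y)^\sep)^{N=0,\varphi=p}\ar[r]\ar[d]^-{\theta\otimes\iota_\HK}&0\\
0\ar[r]&\Q_p\wotimes\O(Y)^{**}\ar[r]^-{\dlog}&\Omega^1(Y)\ar[r]&H^1_\dR(Y)^\sep\ar[r]&0.}$$
Its first row is exact and its second row is a complex. Every arrow other than the two labelled $\dlog$ has closed image.
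\end{theo}

\begin{rema}
(i) In \cite[Th.\,0.1]{CDN} all the arrows are said to have closed image. For the two arrows $\dlog$ this is false, for every $Y$ (Prop.~\ref{notclosed}); the version proved in \cite[\S\,6.4]{CDN} does not make this claim. Everything else in the original statement is proved here, for all $p$.

(ii) The general syntomic comparison theorems \cite{Ts,CN} lead to a sequence involving the non-separated group $H^1_\HK(Y)$; see the survey \cite{survey}. To obtain Theorem~\ref{main}, the authors of \cite{CDN} cut $Y$ into annuli and pieces with good reduction, and introduce adoc geometry to glue them. They compare symbols with syntomic cohomology on each piece, and then determine the closure of $0$. Their results on overconvergent affinoids and Stein curves follow by passage to the limit.

(iii) We use no result of \cite{CDN} and no $p$-adic comparison theorem. Our inputs are the structure theory of analytic curves, the formalism of log-crystalline cohomology, and classical facts on curves in characteristic~$p$. The fundamental exact sequence is used once, to show that $\theta\otimes\iota_\HK$ has closed image.
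\end{rema}

\subsection{The proof}
\subsubsection{Reduction modulo $p^\eps$}
We divide by the principal units at the outset, so they never have to be described by differential forms. Let $\cY$ be a semistable model of $Y$, with special fibre $Z$, and put $D=H^1_\HK(Y)^\sep$. For small $\eps>0$ we have $\cY/p^\eps\cong Z\otimes_k\O_C/p^\eps$. Both sides of the comparison can be computed modulo $p^\eps$.

$\bullet$ On the \'etale side, this holds for the quotient by the units, because a power of $p$ kills $H^1(\cY,\O)$ (Prop.~\ref{reduce}).

$\bullet$ On the crystalline side, $\acris$ may be replaced by its quotient $\Ab=\ainf/\tilde p^\eps$, because Frobenius contracts the kernel (Lemma~\ref{contract}).

\subsubsection{Two computations on the special fibre}
We have $\Ab=W\oplus\widehat I$, where $I$ is a nil ideal on which $\varphi$ is locally nilpotent. The regulator splits accordingly into two maps.

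$\bullet$ The first has values in $D^{\varphi=p}$. Its bijectivity is checked modulo $p$ with the Cartier operator (Prop.~\ref{slope1}).

$\bullet$ The second has values in $(\widehat I\otimes D)^{\varphi=p}$. It is bijective because, before completion, $(1-\frac\varphi p)\log$ is the identity on the graded pieces of a filtration (Prop.~\ref{slope0}).

\subsubsection{Sources}
Kummer symbols and their $\dlog$ regulator are used as in \cite{CDN}. The constancy of models modulo $p^\eps$ appears there too, and \cite[\S\,7.1]{CDN} relates the right-hand term of the theorem to $\O_C/p$-points of generalized Jacobians; our argument starts from that end. The first computation extends the one made for good reduction in \cite[\S\,5.3]{CDN}, after Raynaud and Illusie \cite{Ill}; see \cite{CD} for smooth affine varieties of any dimension. The second is a case of the description of universal covers of $p$-divisible groups \cite{FF,SW}, which we prove directly. It rests on the Dieudonn\'e--Dwork lemma, and the sequence \eqref{pres} is Cartier theory for the formal Picard group \cite{AM}. The ring $\Ab$ is a variant of the ring $\overline B$ of \cite[Ch.\,11]{FF}. The Frobenius argument of \S\,\ref{sHK} is Dwork's trick, as used in \cite{BO,HK,Bei}.

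\subsection{Notation and conventions}
Choose a homomorphism $r\mapsto p^r$ from $\Q$ to $C^*$ with $p^1=p$, and put $\tilde p^r=[(p^r,p^{r/p},\dots)]\in\ainf$ for $r\geq0$. Then $\acris$ is the $p$-adic completion of $\ainf[\tilde p^n/n!,\ n\ge1]$. We have $\bst=\bcris[u]$, where $u=\log\tilde p$, $\varphi(u)=pu$, $\theta(u)=0$ and $N=d/du$.

For an abelian group $H$, put $\widehat H=\varprojlim H/p^n$, $\Q_p\wotimes H=\widehat H[\frac1p]$ and $T_pH=\varprojlim H[p^n]$. For an integral cohomology group $H$, we write $H^\sep$ for its largest torsion-free and $p$-adically separated quotient; thus $H^\sep/p=H/(pH+H_{\rm tors})$. An \emph{isogeny} is a morphism which becomes invertible when $p$ is inverted in the groups of morphisms. For bounded complexes, this means that a power of $p$ kills the cohomology of the cone. Tensor products and pullbacks of complexes are derived and $p$-completed.

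\section{Crystalline cohomology of semistable models}
This chapter defines the objects in Theorem~\ref{main}. We include a construction of the Hyodo--Kato isomorphism, since we need to know that it is tautological over $\Ab$.

\subsection{The ring $\Ab$}
For a rational number $0<\eps\le1$, put
$$\Ab=\ainf/\tilde p^\eps,\qquad I_r=\tilde p^r\Ab,\qquad I=\textstyle\bigcup_{r>0}I_r.$$
Teichm\"uller expansions show that $\Ab$ and the $\Ab/I_r$ are torsion-free and $p$-adically complete. Since $\Ab/p=\O_C/p^\eps=k\oplus I/p$, we have $\Ab=W\oplus\widehat I$. Moreover
\begin{equation}\label{nil}
I_r^2\subset I_{2r},\qquad \varphi(I_r)\subset I_{2r},\qquad I_\eps=0.
\end{equation}

The projection $\ainf\to\Ab$ extends to $\acris$, compatibly with $\varphi$ and with divided powers. The kernel $\ga$ of this extension is topologically generated by $\tilde p^\eps$ and the $\tilde p^n/n!$, $n\geq1$. Their images under $\varphi^m$ are divisible by $\lfloor\eps p^m\rfloor!$. As $\Ab$ is torsion-free,
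\begin{equation}\label{fast}
\varphi^m(\ga)\subset\lfloor\eps p^m\rfloor!\;\ga .
\end{equation}

\begin{lemm}\label{contract}
Let $D$ be a finite-dimensional $\breve C$-vector space with a semilinear $\varphi$. Then $1-\varphi$ and $1-\frac\varphi p$ are bijective on $\ga\otimes_WD$. In particular,
$$(\bcris\otimes_{\breve C}D)^{\varphi=p}\overset\sim\to(\Ab\otimes_WD)^{\varphi=p}.$$
\end{lemm}
\begin{proof}
The valuation of $\lfloor\eps p^m\rfloor!$ grows exponentially with $m$, so both geometric series converge.
\end{proof}

\subsection{Semistable models}\label{models}
The affinoid $Y$ is a subdomain of a smooth projective curve \cite{vdP}. Every formal model of $Y$ is dominated by a \emph{semistable} one \cite{BL,Tem}. By this we mean a model which is Zariski locally \'etale over some ${\rm Spf}\,\O_C\langle x,y\rangle/(xy-p^r)$, with $r>0$.

Fix a semistable model $\cY$. Its special fibre $Z$ is a connected, non-proper nodal curve with smooth components. Sheaves on $Z$ are taken for the Zariski topology, so they have no $H^2$. Fix also a covering of $Z$ by two affine opens $Z_1,Z_2$.

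Choose $e\geq1$ such that the exponents $r$ of a finite atlas lie in $\frac1e\Z$, and put $\pi=p^{1/e}$. Give $\O_C$ the log structure generated by $\pi$, and $\cY$ the one generated by $\pi,x,y$. Then $\cY$ is log smooth over $\O_C$, of Cartier type modulo $p$. Give $\acris$, $\Ab$ and $W$ the log structures with one generator, again called $\pi$, mapping to $\tilde p^{1/e}$, $\tilde p^{1/e}$ and $0$ respectively. Enlarging $e$ changes none of the groups below.

We have $k=\varinjlim_{\eps\to0}\O_C/p^\eps$, and the log scheme $\cY/p$ is described by finitely many equations and charts. Hence, for small $\eps\le1/e$, there is an isomorphism of log schemes lifting the identity of $Z$,
\begin{equation}\label{const}
\cY/p^\eps\cong Z\otimes_k\O_C/p^\eps .
\end{equation}
For the same reason, after decreasing $\eps$, two such isomorphisms agree and a given morphism of models is compatible with them. We fix $\eps$ and \eqref{const}.

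\subsection{Crystalline complexes}\label{scris}
For $A=\acris,\ \O_C,\ \Ab,\ W$, let $X_A$ be $\cY/p,\ \cY/p,\ \cY/p^\eps,\ Z$ respectively. Let $K_A$ be the $p$-complete log-crystalline complex of $X_A$ over $A$. On any open with a log smooth lift, it is computed by the logarithmic de Rham complex $[\O\to\omega]$ of the lift. It commutes with base change \cite[6.4, 6.10]{Ka} along the maps
\begin{equation}\label{maps}
\O_C\overset\theta\longleftarrow\acris\longrightarrow\Ab\rightleftarrows W;
\end{equation}
for $W\to\Ab$, this uses \eqref{const}. We have $H^1_\dR(Y)=H^1(K_{\O_C})[\frac1p]$ and, by definition, $H^1_\HK(Y)=H^1(K_W)[\frac1p]$. The topologies are defined by the images of the integral groups. We put
$$H=H^1(K_W),\qquad L=H^\sep,\qquad D=L[\tfrac1p]=H^1_\HK(Y)^\sep .$$
The space $D$ carries $\varphi$ and the monodromy operator $N$, with $N\varphi=p\varphi N$ \cite[\S\,3]{HK}. Recall that $N$ describes the effect of rescaling the generator of the log structure of the base (see also \cite[\S\,1]{Bei}). We normalize it so that rescaling $\pi$ by $\lambda\in1+p\Ab$ acts by $\exp(e\log\lambda\cdot N)$, with the sign convention that matches $N=d/du$.

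We need two further facts.

$\bullet$ \emph{Divided Frobenius.} For $A=W$ or $\acris$, lift a chart to $A$, with the Frobenius $x\mapsto x^p$, $y\mapsto y^p$. Then
\begin{equation}\label{divfrob}
\tfrac\varphi p:\varphi^*[p\O\to\omega]\longrightarrow[\O\to\omega]
\end{equation}
is a quasi-isomorphism, where $\varphi^*$ is base change along the Frobenius of $A$. Indeed, modulo $p$ it is the Cartier isomorphism \cite[4.12]{Ka}. By Mayer--Vietoris, $\varphi^*K_A\to K_A$ is an isogeny.

$\bullet$ \emph{Vanishing of $H^2$.} On $Z$, the sheaf $\omega$ is the dualizing sheaf. Compactify $Z$ to $\overline Z$ by adding a non-empty set $\Delta$ of smooth points. For $n\geq1$, the group $H^1(\overline Z,\omega(n\Delta))$ is dual to $H^0(\overline Z,\O(-n\Delta))=0$. So $H^1(Z,\omega)=0$. Hence $H^2(K_W/p)=0$ and, by completeness, $H^2(K_W)=0$.

\subsection{The Hyodo--Kato isomorphism}\label{sHK}
\begin{prop}\label{HKiso}
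For each of the four rings $A$, a power of $p$ kills $H^2(K_A)$. There are isomorphisms
$$H^1(K_A)^\sep[\tfrac1p]\cong A\wotimes_WD,$$
equal to the identity for $A=W$, and compatible with \eqref{maps} and, for $A\ne\O_C$, with $\varphi$.
\end{prop}
The case $A=\O_C$ is the isomorphism $\iota_\HK$.
\begin{proof}
Since $H^2(K_W)=0$, we have $H^2(A\wotimes K_W)=0$ and $H^1(A\wotimes K_W)/p^n=A\otimes H/p^n$. The resulting map $H^1(A\wotimes K_W)^\sep\to A\wotimes L$ is bijective modulo $p$, because $A\otimes H_{\rm tors}$ dies in the source. Both modules are complete and torsion-free, so the map is bijective. It therefore suffices to lift the identification $\Ab\wotimes K_W=K_{\Ab}$, up to a power of $p$, to a $\varphi$-equivariant isogeny $\acris\wotimes K_W\to K_{\acris}$.

Let $K_1,K_2$ be derived $p$-complete complexes of $\acris$-modules, with isogenies $\Phi_j:\varphi^*K_j\to K_j$. Put $E^i=\Ext^i(K_1,\ga\wotimes K_2)$. Once $p$ is inverted, $\tau(f)=\Phi_2\circ\varphi^*f\circ\Phi_1^{-1}$ acts on the exact sequence
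$$\cdots\to E^0\to{\rm Hom}(K_1,K_2)\to{\rm Hom}(K_1,\Ab\wotimes K_2)\to E^1\to\cdots$$
Choose $a$ such that $p^a\Phi_1^{-1}$ is integral. By \eqref{fast}, $\tau^m$ is $p^{-am}\lfloor\eps p^m\rfloor!$ times an endomorphism of $E^i$. For large $m$ this scalar is divisible by $p$, and $E^i$ is derived $p$-complete. So $1-\tau^m$, and hence $1-\tau$, is bijective on $E^i[\frac1p]$.

Take $K_1=\acris\wotimes K_W$ and $K_2=K_{\acris}$. The identification over $\Ab$ is fixed by $\tau$, so its obstruction in $E^1[\frac1p]$ vanishes. Correcting a lift by an element of $E^0[\frac1p]$, we get a lift $f$ fixed by $\tau$. After multiplication by a power of $p$, it is a true morphism commuting with the $\Phi_j$.

The cone $K_3$ of $f$ inherits an isogeny $\Phi_3$, and a power of $p$ kills $\Ab\wotimes K_3$. For the pair $(K_3,K_3)$ we thus have $E^0[\frac1p]={\rm End}(K_3)[\frac1p]$. The identity is fixed by $\tau$, hence is zero in this group. So $f$ is an isogeny.
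\end{proof}

\section{Symbols}
In this chapter we express the quotient of \'etale cohomology by the principal units in terms of $\cY/p^\eps$, and we define the regulator.

\subsection{\'Etale cohomology modulo principal units}
For a sheaf $\cF$ of abelian groups on $Z$, written multiplicatively, put
$$S_n(\cF)={\bf H}^1(Z,\cF\xrightarrow{p^n}\cF),\qquad S(\cF)=\varprojlim S_n(\cF).$$
A class in $S_n(\cF)$ is represented by a family $(f_i,g_{ij})$, where $(g_{ij})$ is a \v Cech cocycle and $f_j/f_i=g_{ij}^{p^n}$. The transition maps are $(f_i,g_{ij})\mapsto(f_i,g_{ij}^p)$. There is an exact sequence
\begin{equation}\label{kummer}
0\to\widehat{\cF(Z)}\to S(\cF)\to T_pH^1(Z,\cF)\to0 .
\end{equation}

If $T$ is a log scheme over one of our bases, let $\cM_T$ be the sheaf of groups associated with its log structure, modulo $\pi^\Z$. For instance, $\cM_Z$ is an extension of $\bigoplus_{\rm nodes}\Z$ by $\O_Z^*$, so it has no $p$-torsion. By \eqref{const},
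$$\cM_{\cY}/(1+p^\eps\O_\cY)=\cM_{\cY/p^\eps}=\cM_Z\times\cU,\qquad\text{where }\ \cU=1+I\otimes_W\O_Z .$$

\begin{lemm}\label{symb}
{\rm(i)} $H^1_\eet(Y,\Z_p(1))=S(\cM_\cY)$. This group is torsion-free and $p$-adically complete.

{\rm(ii)} $H^1(Z,\cM_Z)$ is $p$-divisible.
\end{lemm}
\begin{proof}
Let $\cG=\O_\cY[\frac1p]^*$. Consider a point $a\in Y(C)$ specializing to $z$, and a chart in which $z$ is alone in its fibre. There $a$ is the divisor of $x-x(a)$ or of $y-y(a)$. So line bundles on $Y$ are trivial locally on $Z$. This gives ${\rm Pic}(Y)=H^1(Z,\cG)$ and, by Kummer theory, $H^1_\eet(Y,\mu_{p^n})=S_n(\cG)$.

Near any point of $Z$, a section of $\cG$ has the same Gauss norms along the branches as some monomial $p^rx^j$. At a node, this is the usual description of the absolute value of a unit on an annulus. As $Z$ is reduced, the quotient of the two is a unit of $\O_\cY$. Thus $\cM_\cY=\cG/p^\Q$, and $S(\cM_\cY)=S(\cG)$ because $\Q$ is uniquely divisible. The torsion of $\O(Y)^*$ is divisible, so the outer terms of \eqref{kummer} for $\cG$ are torsion-free and complete. This proves (i).

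The group $H^1(Z,\cM_Z)$ is a quotient of ${\rm Pic}(Y)$. The latter is a quotient of the group of points of the Jacobian of a projective curve containing $Y$, since the degree of a divisor can be corrected outside $Y$. This proves (ii).
\end{proof}

\begin{prop}\label{reduce}
The completion $U$ of $\O(Y)^{**}$ injects into $S(\cM_\cY)$, and reduction modulo $p^\eps$ induces an isogeny
$$S(\cM_\cY)/U\longrightarrow S(\cM_Z)\oplus T_pH^1(Z,\cU).$$
\end{prop}
\begin{proof}
Since $H^1(Y,\O)=0$, the \v Cech differential of $\O_\cY$ for $Z_1,Z_2$ is surjective after inverting $p$. By the open mapping theorem, a power of $p$ kills $H^1(Z,\O_\cY)$. The logarithm identifies $1+p^2\O_\cY$ with $p^2\O_\cY$, and a power of $p$ kills $(1+p^\eps\O_\cY)/(1+p^2\O_\cY)$. So a power of $p$ kills $H^1(Z,1+p^\eps\O_\cY)$.

The kernel of $\cM_\cY(Z)\to\cM_Z(Z)$ is $\O(Y)^{**}$; let $P$ be the image. By the long exact sequence, the maps
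$$P\hookrightarrow\cM_Z(Z)\qquad\text{and}\qquad H^1(Z,\cM_\cY)\twoheadrightarrow H^1(Z,\cM_Z\times\cU)$$
are isogenies. As $P$ has no $p$-torsion, the sequence $0\to U\to\widehat{\cM_\cY(Z)}\to\widehat P\to0$ is exact. Now \eqref{kummer} gives a diagram with exact rows
$$\xymatrix@R=.45cm@C=.5cm{
0\ar[r]&\widehat P\ar[r]\ar[d]&S(\cM_\cY)/U\ar[r]\ar[d]&T_pH^1(Z,\cM_\cY)\ar[r]\ar[d]&0\\
0\ar[r]&\widehat{\cM_Z(Z)}\ar[r]&S(\cM_Z)\oplus T_pH^1(Z,\cU)\ar[r]&T_pH^1(Z,\cM_Z\times\cU)\ar[r]&0.}$$
Additive functors preserve isogenies, so the outer vertical arrows are isogenies. Hence so is the middle one.
\end{proof}

\subsection{The regulator}
If $T$ is a log PD thickening of an open of $X_A$, with ideal $J_T$, then $\cM_{X_A}=\cM_T/(1+J_T)$. The homomorphisms $\log:1+J_T\to\O_T$ therefore define the crystalline Chern class ${\rm R}\Gamma(Z,\cM_{X_A})\to K_A[1]$. Modulo $p^n$, it gives a map $S_n(\cM_{X_A})\to H^1(K_A/p^n)$. On a thickening $T$ over $A/p^n$, this map is
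\begin{equation}\label{cocycle}
(f_i,g_{ij})\longmapsto\big(\dlog\tilde f_i,\ \log(\tilde f_j\,\tilde f_i^{-1}\,\tilde g_{ij}^{-p^n})\big),
\end{equation}
where tildes denote lifts to $\cM_T$.

Since $T_pH^2(K_A)=0$, the limit of the $H^1(K_A/p^n)$ is the completion of $H^1(K_A)$. It maps to $H^1(K_A)^\sep$, which is complete. We obtain \emph{regulators}
$$c_A:S(\cM_{X_A})\to H^1(K_A)^\sep\subset A\wotimes_WD,$$
compatible with the maps \eqref{maps}. For $A\neq\O_C$ we have $\varphi\circ c_A=p\,c_A$, because the absolute Frobenius acts on $\cM_{X_A}$ as the $p$-th power.

Compatibility with $\Ab\rightleftarrows W$ says that $c_{\Ab}$ is the direct sum of
\begin{equation}\label{split}
c_W:S(\cM_Z)\to D^{\varphi=p}\qquad\text{and}\qquad c_I:S(\cU)\to(\widehat I\wotimes_WD)^{\varphi=p}.
\end{equation}

\section{Cohomology of the special fibre}
This chapter computes the two maps \eqref{split}. The first accounts for the part of $D$ of slope $1$, the second for the slopes $<1$.

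\subsection{Witt vector cohomology}
Put $M=\varprojlim H^1(Z,W_n\O_Z)$, with its operators $\varphi$ and $V$. The transition maps between the groups $H^0(Z,W_n\O_Z)=W_n(\O(Z))$ are surjective. So $M$ is also the first \v Cech cohomology group of $W\O_Z$ for $Z_1,Z_2$, and $M/V^nM=H^1(Z,W_n\O_Z)$.

\begin{lemm}\label{witt}
The $W$-module $M$ is free of finite rank. The operators $\varphi$ and $V$ are injective, and $V$ is nilpotent on $M/p$.
\end{lemm}
\begin{proof}
Let $Z_s$ be the components of $Z$, and let $\Gamma$ be the dual graph of the union of the proper ones. Consider the exact sequences
$$0\to W_n\O_Z\to\textstyle\bigoplus_sW_n\O_{Z_s}\to\bigoplus_{\rm nodes}W_n(k)\to0 .$$
An affine component has no $H^1$, and its functions take arbitrary values at its nodes. In the limit we get
$$0\to H^1(\Gamma,W)\to M\to\textstyle\bigoplus_{Z_s\ {\rm proper}}H^1(Z_s,W\O)\to0 .$$
For a smooth projective curve, $H^1(W\O)$ is free of finite rank \cite{Se}; hence so is $M$. The rest follows from $\varphi V=V\varphi=p$ and $\bigcap V^nM=0$.
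\end{proof}

With its Teichm\"uller log structure, $W_n(Z)$ is a PD thickening of $Z$. Evaluating crystalline classes on these thickenings gives a $\varphi$-equivariant map $H\to M$ which lifts the natural map $H\to H^1(Z,\O)$. By Lemma~\ref{witt}, it factors through a map $w:L\to M$.

\subsection{Slope $1$}
Let $\kappa:H/p=H^1_\dR(Z)\to\omega(Z)$ be the Cartier operator. We also write $\kappa$ for its composite with $\omega(Z)\to H/p$, $\eta\mapsto[\eta]$. In a local parameter $T$,
$$\kappa\big(\textstyle\sum a_jT^j\frac{dT}T\big)=\sum a_{pj}^{1/p}\,T^j\frac{dT}T .$$
Put $\Lambda=\omega(Z)^{\kappa=1}$.

\begin{lemm}\label{cartier}
{\rm(i)} The space $k\otimes_{\F_p}\Lambda$ is finite-dimensional and injects into $\omega(Z)$. Every element of $\omega(Z)$ is carried into it by a power of $\kappa$.

{\rm(ii)} $S(\cM_Z)$ is a free $\Z_p$-module of finite rank, and $\dlog:S(\cM_Z)/p\to\Lambda$ is bijective.
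\end{lemm}
\begin{proof}
(i) The operator $\kappa$ lowers the order of multiple poles. So its iterates carry any form into the finite-dimensional space $H^0(\overline Z,\omega(\Delta))$. As $k$ is algebraically closed, this space is the direct sum of $k\otimes\Lambda$ and a subspace on which $\kappa$ is nilpotent.

(ii) By Cartier's theorem (see \cite{Se}), a rational form on a smooth curve is fixed by $\kappa$ if and only if it is some $df/f$, and $f$ is then unique up to $p$-th powers. The residue of $df/f$ is the order of $f$ modulo $p$. For a local section of $\omega^{\kappa=1}$, we can therefore take $f$ of order $0$ at a smooth point, and of opposite orders on the two branches at a node. Rescaling on one branch by a constant gives a section of $\cM_Z$, unique up to $p$-th powers. Thus $\dlog:\cM_Z/p\to\omega^{\kappa=1}$ is an isomorphism, and $S_1(\cM_Z)=\Lambda$.

By \eqref{kummer}, $S(\cM_Z)$ is complete and torsion-free. Since $H^1(Z,\cM_Z)$ is $p$-divisible, \eqref{kummer} also gives $S(\cM_Z)/p=S_1(\cM_Z)$.
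\end{proof}

\begin{prop}\label{slope1}
The sequence
$$0\to W\otimes_{\Z_p}S(\cM_Z)\xrightarrow{c_W}L\xrightarrow{w}M\to0$$
is exact. In particular, $D$ is finite-dimensional with slopes in $[0,1]$, and $c_W$ identifies $S(\cM_Z)$ with $L^{\varphi=p}$.
\end{prop}
\begin{proof}
$\bullet$ \emph{The operator $\psi$.} As $Z$ is a curve, it has a log smooth formal lift to $W$ \cite[3.14]{Ka}. On this lift, the cohomology $K'$ of the crystalline ideal sheaf is computed by $[p\O\to\omega]$. By \eqref{divfrob}, the divided Frobenius $\frac\varphi p:K'\to K_W$ is a quasi-isomorphism. Its inverse, followed by the inclusion, gives an operator $\psi$ on $H$ with
$$\varphi\psi=p,\qquad H/\psi H=H^1(Z,\O),\qquad \psi(h)=[\kappa(h)]\ \text{ for } h\in H/p .$$
The second identity uses $H^2(K')=0$. The third holds because the inclusion is zero modulo $p$ in degree $0$, while $\frac\varphi p$ reduces to the inverse Cartier operator in degree $1$.

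$\bullet$ \emph{The quotient.} We have $w\psi=Vw$, since $\varphi$ is injective on $M$. The bijection $H/\psi H\to M/VM$ factors through the quotient $L/\psi L$, so $L/\psi L=M/VM$. As $V$ is nilpotent on $M/p$, it follows that $w$ is surjective. The operators $\psi$ on $L$ and $V$ on $M$ are injective. By the snake lemma, $\psi$ is therefore bijective on $L_1=\Ker w$. Also $M^{\varphi=p}=M^{V=1}=0$, so $L_1$ contains $L^{\varphi=p}$, and hence the image of $c_W$.

$\bullet$ \emph{The torsion.} By Lemma~\ref{cartier}\,(i), $H/p=(k\otimes\Lambda)\oplus Q$, where $Q$ is the set of classes killed by a power of $\psi$. We claim that $H_{\rm tors}$ maps into $Q$. Suppose $p^nh=0$. On the formal disc of the lift at any smooth point, $h$ is represented by a form $\sum a_jT^j\frac{dT}T$ with $p^na_j\in jW$. Thus $p\mid a_j$ whenever $p^{n+1}\mid j$. So $\kappa^{n+1}$ kills the reduction of $h$, and the claim follows. Consequently $L/p=(k\otimes\Lambda)\oplus\overline Q$, where $\overline Q$ is a quotient of $Q$.

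$\bullet$ \emph{The kernel.} By \eqref{cocycle} and Lemma~\ref{cartier}\,(ii), $c_W$ identifies $k\otimes S(\cM_Z)$ with the summand $k\otimes\Lambda$. The subspace $L_1/p$ of $L/p$ contains this summand. It meets $\overline Q$ trivially, because $\psi$ is bijective on $L_1/p$. So $W\otimes S(\cM_Z)\to L_1$ is bijective modulo $p$. Both modules are complete and torsion-free, so it is bijective.
\end{proof}

\subsection{Slopes $<1$}
\begin{lemm}\label{log}
Let $R$ be a reduced $k$-algebra. Put $J=I\otimes_WW(R)$ and $J'=I\otimes_WVW(R)$. Then
$$\log:1+J'\to J'\qquad\text{and}\qquad\ell=(1-\tfrac\varphi p)\log:1+J\to J$$
are isomorphisms of groups.
\end{lemm}
\begin{proof}
The ideal $J$ is torsion-free and consists of nilpotent elements, so $\log$ and $\exp$ are finite sums in $J[\frac1p]$. The first assertion holds because $J'$ is stable under divided powers.

For $x\in J$ we have $\varphi(x)\equiv x^p$ modulo $pJ$. Hence $(1+x)^p/\varphi(1+x)$ lies in $1+pJ$, and its logarithm $p\,\ell(1+x)$ lies in $pJ$. So $\ell$ has values in $J$. Put $J_r=I_r\otimes W(R)$. If $x\in J_r$, then \eqref{nil} gives
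$$\ell(1+x)-x\in J\cap J_{2r}[\tfrac1p]=J_{2r}.$$
Thus $\ell$ induces the identity of $J_r/J_{2r}$. Since $J=\bigcup J_r$ and $J_\eps=0$, it is bijective.
\end{proof}

\begin{prop}\label{slope0}
The map $c_I$ factors through $T_pH^1(Z,\cU)$ and induces an isomorphism
$$T_pH^1(Z,\cU)[\tfrac1p]\overset\sim\to(\widehat I\otimes_WD)^{\varphi=p}.$$
\end{prop}
\begin{proof}
By \eqref{nil}, $1-\varphi$ is bijective on $I$, hence on $\widehat I$. By Prop.~\ref{slope1}, $1-\frac\varphi p$ is then bijective on $\widehat I\otimes\Ker w$. So $w$ identifies the target with $(\widehat I\otimes M[\frac1p])^{\varphi=p}$, and it is enough to study $w\circ c_I$.

We have $(1+J)/(1+J')=1+I\otimes R$. Lemma~\ref{log} turns this into an exact sequence
$$0\to J'\xrightarrow{1-\varphi/p}J\to1+I\otimes R\to0 .$$
Apply it on $Z_1$, $Z_2$ and $Z_1\cap Z_2$. This covering computes the cohomology of $\cU$, which is an increasing union of successive extensions of quasi-coherent sheaves. As $I$ is flat over $W$, we get an exact sequence
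\begin{equation}\label{pres}
0\to I\otimes VM\xrightarrow{1-\varphi/p}I\otimes M\to H^1(Z,\cU)\to0 .
\end{equation}
The first map is injective because $\varphi$ is locally nilpotent on the torsion-free module $I\otimes M$. The snake lemma for multiplication by $p^n$ now gives, in the limit, an isomorphism
$$\partial:T_pH^1(Z,\cU)\overset\sim\to\Ker\big(1-\tfrac\varphi p:\widehat I\otimes VM\to\widehat I\otimes M\big).$$

It remains to check that $w\circ c_I=-\partial$. Represent a class of $S_n(\cU)$ by $(f_1,f_2,g)$, choose lifts in the groups $1+J$, and put $z=\log(\tilde f_2\tilde f_1^{-1}\tilde g^{-p^n})\in J'$. Formula \eqref{cocycle}, on the thickening $W_n(Z)\otimes_W\Ab$, shows that $z$ represents $w\circ c_I$ modulo $V^n$. On the other hand,
$$(1-\tfrac\varphi p)z=\ell(\tilde f_2)-\ell(\tilde f_1)-p^n\ell(\tilde g),$$
and $\ell(\tilde g)$ lifts the class of $g$ in \eqref{pres}. So $-z$ represents $\partial$ modulo $p^n$. Letting $n$ grow finishes the proof.
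\end{proof}

\section{Cohomology of affinoids}
We now deduce Theorem~\ref{main}, and we show that $\dlog$ does not have closed image.

\subsection{The diagram}
Since $Y$ is quasi-compact, $H^1_\proet(Y,\Q_p(1))=H^1_\eet(Y,\Z_p(1))[\frac1p]$ (cf.~\cite[Cor.\,3.17]{Sch}). By Lemma~\ref{symb}, this is a Banach space with unit ball $S(\cM_\cY)$. Consider the commutative square
$$\xymatrix@R=.55cm@C=1.4cm{
S(\cM_\cY)[\frac1p]\ar[r]^-{c_{\acris}}\ar[d]&(\bcris\otimes_{\breve C}D)^{\varphi=p}\ar[d]\\
\big(S(\cM_Z)\oplus T_pH^1(Z,\cU)\big)[\frac1p]\ar[r]^-{c_W\oplus c_I}&(\Ab\otimes_WD)^{\varphi=p}.}$$
The left arrow is surjective with kernel $\Q_p\wotimes\O(Y)^{**}$ (Prop.~\ref{reduce}). The bottom arrow is bijective (Prop.~\ref{slope1} and~\ref{slope0}), and so is the right one (Lemma~\ref{contract}). The relation $N\varphi=p\varphi N$ makes $N$ nilpotent on $D$, and
$$\exp(-uN):\bcris\otimes D\overset\sim\to(\bst\otimes D)^{N=0}$$
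commutes with $\varphi$ and $\theta$. So the map $\exp(-uN)\circ c_{\acris}$ gives the exact first row.

Define $\dlog:S(\cM_\cY)\to\omega(\cY)$ by gluing the forms $\dlog f_i$ modulo $p^n$. It extends $f\mapsto df/f$ on $\O(Y)^{**}$. On the thickening $\cY/p^n$, we may take the $f_i$ and $g_{ij}$ as their own lifts in \eqref{cocycle}. Hence the de Rham class of $\dlog$ is $c_{\O_C}=(\theta\otimes\iota_\HK)\circ c_{\acris}$. The diagram therefore commutes, and this implies that its second row is a complex. All the arrows are bounded on the lattices defining the topologies, so they are continuous.

\subsection{Functoriality}
Let $D,D'$ be finite-dimensional $\breve C$-spaces with bijective Frobenius. Lemma~\ref{contract}, applied to ${\rm Hom}(D,D')$, shows that a $\varphi$-equivariant linear map $D\to\bcris\otimes D'$ is determined by its reduction modulo $\ga$. So the isomorphisms of Prop.~\ref{HKiso} are unique. By \S\,\ref{models}, they are also independent of $\eps$ and of \eqref{const}, and they commute with morphisms of semistable models. The other constructions visibly commute with such morphisms.

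A morphism between two models of $Y$ induces an isomorphism on $D$, since it does so on $C\otimes D=H^1_\dR(Y)^\sep$. Any two models are dominated by a third, and any morphism of affinoids extends to suitable models. So the diagram is independent of $\cY$ and functorial in $Y$.

\begin{rema}
(i) The Hyodo--Kato isomorphisms of \cite{HK} and \cite[\S\,6.3]{CDN} also come from $\varphi$-equivariant maps which become tautological over $\Ab$ for small $\eps$. By the uniqueness above, they agree with ours.

(ii) The diagram does not depend on $r\mapsto p^r$. Another choice replaces $u$ by some $u'$, and leaves the log structures, the complexes $K_A$ and the Chern classes unchanged. It changes the morphism of log rings $W\to\Ab$: for small $\eps$, the image of $\pi$ is rescaled by an element $\lambda\in1+p\Ab$ with $e\log\lambda=u'-u$. The isomorphism of Prop.~\ref{HKiso} is then multiplied by $\exp((u'-u)N)$ over $\Ab$, and hence over $\acris$ by uniqueness. This cancels the change in $\exp(-uN)$.
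\end{rema}

\subsection{Images of the arrows}
The arrows of the first row have closed image by exactness, and $\Omega^1(Y)\to H^1_\dR(Y)^\sep$ is surjective.

For $\theta\otimes\iota_\HK$, the Dieudonn\'e--Manin theorem reduces us to a simple summand of $D$, of slope $1-\frac dh$ with $0\le d\le h$. Up to rescaling the coordinates, the map is then
$$(\bcris)^{\varphi^h=p^d}\to C^h,\qquad x\mapsto\big(\theta(\varphi^ix)\big)_{0\le i<h}.$$
By the fundamental exact sequence \cite[Th.\,6.4.1]{FF}, the first $d$ coordinates define a surjection onto $C^d$ whose kernel has dimension $h$ over $\Q_p$. A closed complement of this kernel maps homeomorphically onto $C^d$. Its image in $C^h$ is thus the graph of a continuous map, and is closed. Adding a finite-dimensional space keeps it closed. This completes the proof of Theorem~\ref{main}.\qed

\begin{prop}\label{notclosed}
Neither of the arrows $\dlog$ in Theorem~\ref{main} has closed image.
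\end{prop}
\begin{proof}
Choose $T\in\O(\cY)$ whose reduction is a local parameter at a smooth point of $Z$. This is possible because the non-proper components of $Z$ are birational to those of the canonical reduction of $Y$; for the closed disc, take the coordinate.

Let $s\in S(\cM_\cY)$. For every $n$, the expansion of $\dlog s$ at the chosen point is congruent modulo $p^n$ to $df/f$ for some $f\in1+T\O_C[[T]]$. Each coefficient of $f=\exp\int df/f$ is a polynomial in those of $df/f$. Passing to the limit, we get $\exp\int\dlog s\in\O_C[[T]]$.

The forms $\eta_n=T^{p^n-1}dT$ are bounded in $\Omega^1(Y)$. They lie in the image of both arrows, since $p^{n+2}\eta_n=\dlog\exp(p^2T^{p^n})$. Suppose one of the images is closed. By the open mapping theorem, there is an integer $a$ such that $p^a\eta_n\in\dlog S(\cM_\cY)$ for all $n$. Then $\exp(p^{a-n}T^{p^n})\in\O_C[[T]]$, which is false for $n>a$.
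\end{proof}

\end{document}
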